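\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\pwl}{\phi_{wl}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of the Large Time Asymptotics of Radial Multichannel Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions, bounded in $H^1(\R^3)$, of Schr\"odinger equations with a localized interaction that may be nonlinear and time dependent. By a theorem of Liu and Soffer, such a solution is asymptotic in $H^1$ to a free wave plus a part localized in $|x|\lesssim t^{1/2}$. We give a proof based on one Duhamel inequality on the line, with no commutator calculus. It yields the decomposition, the localization, the smoothness of the localized part, and the decay of periodic solutions.

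One assertion of the theorem, a uniform in time $L^2$ bound for $(x\cdot\nabla)^k$ of the localized part, is false. We give a counterexample with a smooth, compactly supported potential. We prove that the bound does hold on each dyadic annulus, on average in time, and for periodic solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi\in C([0,\infty);H^1_{rad}(\R^3))$ solve
\begin{equation}\label{eq}
i\partial_t\phi+\Delta\phi=\N(|\phi|,|x|,t)\phi,\qquad \phi(0)=\phi_0,\qquad |x|^{1/2}\phi_0\in L^2 .
\end{equation}
The interaction $\N$ is real. So that the equation makes sense in $H^{-1}$, it is understood that $|\N|^{1/2}$ maps $H^1$ to $L^2$, locally uniformly in $t$. We use the hypotheses of Liu and Soffer \cite{LS} in the following form.

\smallskip\noindent
(H1) $\sup_{t\ge0}\|\phi(t)\|_{H^1}<\infty$.

\smallskip\noindent
(H2) For some $\alpha\in(\frac13,1)$ and $\beta_0>1$, we have $|\N|\lesssim t^{-\beta_0}$ when $t\geq1$ and $|x|\ge t^\alpha$.

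\smallskip\noindent
(H3) $\N=V(x,t)+|\phi|^2\M(|\phi|^2,x,t)$, where $V$ and $\M(\sigma,x,t)$ are $C^{N_0}$ in $x$, $1\le N_0\le\infty$, and $\M$ is smooth in $\sigma\geq0$. For some $q>2$, all $j\le N_0$ and all $l$,
\[
|\nabla_x^jV|\lesssim\jb x^{-q-j},\qquad |\partial_\sigma^l\nabla_x^j\M|\lesssim\jb x^{-j}\quad\text{for bounded }\sigma .
\]
The growth is energy subcritical: $|\M|+|\nabla_x\M|+\sigma|\partial_\sigma\M|\lesssim\jb\sigma^{n/2-1}$ for some $n\in(2,4)$.

\medskip\noindent{\bf The models.}
The interactions of interest in \cite{LS} are sums of mass supercritical powers, saturated powers, and potentials, with the standing assumption $|V|\lesssim\jb x^{-3}$. They satisfy the following condition, with $q>2$ and $p>\frac43$.

\smallskip\noindent
(H2$^*$) For some $q\ge2$ and $p\ge\frac43$, we have $|\N|\lesssim|x|^{-q}+|\phi|^p$ when $|x|\ge1$.

\smallskip
Given (H1), the radial Sobolev inequality shows that (H3) implies (H2$^*$) with $p=2$, and that (H2$^*$) implies (H2) for $\alpha>\frac34$.

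Our (H3) makes explicit the regularity assumptions that are partly left unspecified in \cite{LS}. It covers the cubic equation and the analytic saturated nonlinearities of that paper. There, $V$ is assumed regular with $(x\cdot\nabla)^jV$ bounded for $j\leq N_0$. For $N_0=\infty$, this and $|V|\lesssim\jb x^{-3}$ imply our condition on $V$, by interpolation on dyadic annuli. For finite $N_0$ they imply it only for $j<N_0/3$, so in that case we ask for more decay of the derivatives.

\medskip
Our main result is as follows.

\begin{thm}\label{main}
Let $\phi$ solve \eqref{eq} and satisfy {\rm(H1)} and {\rm(H2)}. Then $e^{-it\Delta}\phi(t)$ has a weak limit $\Omega_f^*\phi_0$ in $H^1$, of norm at most $\sup_t\|\phi(t)\|_{H^1}$, and
\begin{equation}\label{decomp}
\lim_{t\to\infty}\|\phi(t)-e^{it\Delta}\Omega_f^*\phi_0-\pwl(t)\|_{H^1}=0,
\end{equation}
where $\pwl$ has the following properties, uniformly in $t\ge0$.
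\begin{enumerate}
\item If $\alpha\le\frac12$ or {\rm(H2$^*$)} holds, then $(\pwl,|x|\pwl)\lesssim t^{1/2}$. Otherwise $(\pwl,|x|\pwl)\lesssim t^\alpha$.
\item If {\rm(H3)} holds, then $\pwl(t)$ is smooth, and for each integer $k\le N_0$,
\begin{gather}
\|\pwl(t)\|_{H^k}+\sup_{R>0}\|(x\cdot\nabla)^k\pwl(t)\|_{L^2(R\le|x|\le2R)}\lesssim1,\label{annuli}\\
\sup_{T>0}\frac1T\int_0^T\|(x\cdot\nabla)^k\pwl(t)\|_{L^2}^2\,dt<\infty.\label{average}
\end{gather}
\item Let $\phi$ be time periodic, and suppose that $\alpha\le\frac12$ or that {\rm(H2$^*$)} holds with $q>2$, $p>\frac43$. Then $\|x\pwl\|_{L^2}\lesssim1$. Under {\rm(H3)} we also have
\begin{equation}\label{uniform}
\|(x\cdot\nabla)^k\pwl(t)\|_{L^2}\lesssim1,\qquad k\le N_0 .
\end{equation}
\end{enumerate}
\end{thm}

This differs from the printed statement of \cite[Theorem 1.1]{LS} in two ways. First, (1) and (3) are stated there under (H1) and (H2), although the decay of $V$ is a standing assumption and the proof of (1) takes $\alpha=\frac12$ in (H2). Theorem \ref{main} covers both readings. Second, \eqref{uniform} is asserted there under (H3) for all solutions, periodic or not. \emph{We do not prove that assertion, because it is false.} The next theorem shows that both changes are necessary.

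\begin{thm}\label{sharp}
In each case below there are a bounded, smooth, real, radial potential $\N=V(x,t)$ and a solution of \eqref{eq} satisfying {\rm(H1)}, such that the conclusion holds for every $\phi_+\in L^2$ and every $\pwl$ with $\|\phi(t)-e^{it\Delta}\phi_+-\pwl(t)\|_{L^2}\to0$.
\begin{enumerate}
\item[(a)] $V$ is supported in $|x|\le\frac12$, all its space-time derivatives are bounded, and
\[\limsup_{t\to\infty}\|x\cdot\nabla\pwl(t)\|_{L^2}=\infty.\]
\item[(b)] Given $\frac12<\beta<\alpha<1$, {\rm(H2)} holds with this $\alpha$, and $(\pwl,|x|\pwl)\gtrsim t^\beta$ for large $t$.
\item[(c)] {\rm(H2)} holds for all $\alpha>\frac12$, $\phi$ is independent of $t$, and $\|x\pwl(t)\|_{L^2}\to\infty$.
\end{enumerate}
\end{thm}

The potential in (a) depends on time. We do not decide whether \eqref{uniform} holds for all solutions of an autonomous nonlinear equation.

Let us recall the earlier work. Tao \cite{Tao04} treated the radial focusing cubic equation. He defined the radiation as a weak limit and showed that the rest, up to an error small in $\dot H^1$, has $j$-th derivatives of size $\jb x^{-3/2-j+\epsilon}$. In dimensions five and higher he obtained a compact attractor \cite{Tao07}. Liu and Soffer reached general interactions through propagation observables, commutator expansions and a second microlocalization, building on the $N$-body theory of \cite{SiS}.

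Soffer and Wu \cite{SW} gave a shorter construction of the wave operator, without radial symmetry. For interactions decaying faster than $|x|^{-2}$, they obtained the decomposition in $L^2$ with spreading rate $t^{1/2+\epsilon}$. On the line, Soffer and Stewart \cite{SS1,SS2} obtained the same rate, together with bounds for $\jb x^{\theta k}\partial^k$ of the localized part, $\theta<1$, up to errors small in $\dot H^1$. Hassell, Jia and Wu \cite{HJW} prove scattering in space-time cones. We know of no second proof of the theorem of \cite{LS} without such losses in the exponents.

Our argument is closest to \cite{Tao04} and \cite{SS2}. Like them, it uses the idea of Enss \cite{Enss}: follow outgoing waves forward in time and incoming waves backward. The frequency cutoff depending on position, used to define $\pwl$, also appears in \cite{SS2}. Gaining regularity on a nonradiating limit object is familiar from \cite{Tao07,KVZ}.

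Two choices shorten the proof and remove the losses. We subtract the free wave that has the outgoing part of the solution at $t=\infty$ and its incoming part at $t=1$, as in Feynman's boundary condition. We then apply Duhamel's formula only outside a receding cutoff, so that the interior region enters through the mass alone. The result is the scale invariant inequality of Proposition \ref{key}. Beyond elementary Fourier analysis, the only result we quote is the Strichartz estimate \eqref{strich}.

\begin{rem}
For $N_0=\infty$, \eqref{annuli} and Sobolev's inequality give $|\nabla^j\pwl|\lesssim\jb x^{-3/2-j}$. This is Tao's bound with $\epsilon=0$ and with an error small in $H^1$. It implies \eqref{uniform} for the part of $\pwl$ with frequencies away from zero, while \eqref{average} implies \eqref{uniform} along a sequence of times. These are the two forms of the bound discussed in \cite[Section 7]{LS}.
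\end{rem}

\section{Notations and Preliminaries}

\subsection{Notations}
We work on the line, with variable $r$, and write $\partial=\partial_r$ and $U(t)=e^{it\partial^2}$. We set $(f,g)=\int\bar fg$, $\|f\|=\|f\|_{L^2(\R)}$ and $\|f\|_{>R}=\|f\|_{L^2(R,\infty)}$. The exponent $N$ is arbitrarily large. Implicit constants may depend on the solution, on $N$, and on the number of derivatives taken. A \emph{dyadic} number is an integer power of $2$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ for $r\le\frac14$ and $\chi=1$ for $r\ge\frac12$. Put $\chi_R=\chi(\cdot/R)$ and $\zeta_R=\chi_{4R}-\chi_{8R}$. Then $\zeta_R$ is supported in $[R,4R]$, and $\sum_{j\ge0}\zeta_{2^jR}=\chi_{4R}$.

A \emph{symbol} is a smooth real function with $|m^{(j)}(\xi)|\lesssim\jb\xi^{-j}$ for all $j\geq0$. Fix an even symbol $\eta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $S_\lambda=\eta(-i\partial/\lambda)$ and $P_\lambda=S_{2\lambda}-S_\lambda$, so that $1=S_\lambda+\sum_{j\ge0}P_{2^j\lambda}$.

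\subsection{Reduction to the line}
The map $\phi\mapsto u(r)=r\phi(|r|)$ identifies $H^k_{rad}(\R^3)$ with the odd functions in $H^k(\R)$. It turns $\Delta$ into $\partial^2$ and $x\cdot\nabla$ into $r\partial-1$. Thus $u$ is odd, bounded in $H^1(\R)$, and
\begin{equation}\label{line}
iu_t+u_{rr}=F:=\N u .
\end{equation}
An odd $v\in H^1$ satisfies $|v|\lesssim\min(1,|r|^{1/2})\|v\|_{H^1}$ and Hardy's inequality $\|v/r\|\le2\|v'\|$.

\subsection{Basic estimates}
If $\omega$ is real, even, bounded and Lipschitz, then $\frac d{dt}\|\omega u\|^2=4\operatorname{Im}(\omega u,\omega'u_r)$. Hence
\begin{equation}\label{mass}
\|\omega u(t)\|\le\|\omega u(s)\|+C|t-s|\,\|\omega'\|_\infty .
\end{equation}
We will use the Strichartz estimate (see \cite{KT})
\begin{equation}\label{strich}
\int_\R\|U(t)f\|_\infty^4\,dt\lesssim\|f\|^4 .
\end{equation}
If $c>0$ and $\hat h\in C_c^\infty((c,\infty))$, nonstationary phase gives
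\begin{equation}\label{minvel}
\|U(t)h\|_{H^1(-\infty,ct)}=O(t^{-N}),\qquad t\to\infty .
\end{equation}
By reflection and density, the $H^1$ norm of a free wave with $H^1$ data tends to zero on any region $|r|\le o(t)$. If the wave has only negative frequencies, its $H^1(0,\infty)$ norm also tends to zero.

We need a uniform version of \eqref{minvel}.

\begin{lem}\label{escape}
Let $R\ge0$, $\lambda>0$, $\tau\in\R$ and $\rho=R+\lambda|\tau|\ge1/\lambda$. Let $Q=m(-i\partial/\lambda)$ for a symbol $m$, and assume one of the following:
\begin{enumerate}
\item[(i)] $m$ is supported in $\{\pm\xi\ge1\}$ and $\pm\tau\ge0$;
\item[(ii)] $m$ is supported in $[-2,2]$ and $25\lambda|\tau|\le R$.
\end{enumerate}
If $h$ is supported in $[R,\infty)$ and $\|h\|=1$, then
\[
|\partial^jU(\tau)Qh(r)|\lesssim\lambda^{j+1/2}\big(\lambda(\rho+|r|)\big)^{-N}\qquad\text{for }r\le\rho/2 .
\]
\end{lem}

\begin{proof}
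Rescale to $\lambda=1$. The kernel of $\partial^jU(\tau)Q$ is $\frac1{2\pi}\int e^{-i\Phi}(i\xi)^jm(\xi)\,d\xi$, with $\Phi=(y-r)\xi+\tau\xi^2$. In both cases $R+2\tau\xi\ge\frac34(\rho+|\tau\xi|)$ on the support of $m$. So for $y\ge R$ and $r\le\rho/2$,
\[
\Phi'=y-r+2\tau\xi\gtrsim(y-R)+\rho+|r|+|\tau|\jb\xi,\qquad|\Phi''|\lesssim\Phi'/\jb\xi .
\]
Each integration by parts gains $(\Phi'\jb\xi)^{-1}$. The kernel is therefore $O((y-R+\rho+|r|)^{-N})$, and the lemma follows from Cauchy--Schwarz in $y$.
\end{proof}

\section{The Wave Operator and a Propagation Estimate}

Let $v\in C_tH^1$ solve $iv_t+v_{rr}=F$, let $g$ be a free wave, and let $\rho=\rho(s)>0$. Then
\begin{equation}\label{identity}
\frac d{ds}(g,\chi_\rho v)=-i(g,\chi_\rho F)+(Eg,v),\qquad E=(\partial_s\chi_\rho)-2i\chi_\rho'\partial-i\chi_\rho'' .
\end{equation}
The coefficients of $E$ are supported in $[\rho/4,\rho/2]$. Whenever we use this identity, $g$ is smooth there and $\chi_\rho F\in L^2$, so it follows from Duhamel's formula for $\chi_\rho v$.

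\subsection{The wave operator}

\begin{prop}\label{wave}
As $t\to\infty$, $U(-t)u(t)$ converges weakly in $H^1$ to an odd function $u_+$.
\end{prop}

\begin{proof}
Take $h$ as in \eqref{minvel}, and apply \eqref{identity} with $v=u$, $g=U(s)h$ and $\rho=cs$. By (H2) and \eqref{minvel}, the right side is $O(s^{-\beta_0})$ for large $s$, and $(g,(1-\chi_\rho)u)\to0$. So $(h,U(-s)u(s))$ converges. Since $u$ is odd, the same holds for $h(-r)$. These test functions span a dense subspace of $L^2$, and (H1) completes the proof.
\end{proof}

We set $\Omega_f^*\phi_0=u_+(|x|)/|x|$. Its norm is bounded as claimed, by weak lower semicontinuity.

Let $f\in H^1(\R)$ have the same Fourier transform as $u_+$ for $\xi>0$, and as $U(-1)u(1)$ for $\xi<0$. For $t\ge1$ put
\[
\ell(t)=U(t)f,\qquad b(t)=u(t)-\ell(t).
\]
Then $b$ is bounded in $H^1$ and $ib_t+b_{rr}=F$. For a free wave $g$ in $L^2$,
\begin{equation}\label{bc}
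\begin{aligned}
\lim_{s\to\infty}(g(s),b(s))&=0&&\text{if $g$ has only positive frequencies},\\
(g(1),b(1))&=0&&\text{if $g$ has only negative frequencies}.
\end{aligned}
\end{equation}
The wave $\ell-U(t)u_+$ has only negative frequencies, so it tends to zero in $H^1(0,\infty)$. Thus \eqref{decomp} holds with $\pwl=z(|x|,t)/|x|$ as soon as
\begin{equation}\label{goal}
z(0,t)=0,\qquad\|b(t)-z(t)\|_{H^1(0,\infty)}\to0 .
\end{equation}
We only need to construct $z$ for large $t$, and we take $z=0$ before that.

\subsection{The propagation estimate}
For $R>0$ define
\[
c_R(t)=R^{-1/2}\int_\R\frac{|b(r,t)|\,dr}{(1+|r|/R)^2},\qquad
e_R(t)=c_R(1)+c_R(t)+\int_1^\infty\frac{R^2\,c_R(s)\,ds}{(R^2+|s-t|)^2}.
\]
By Cauchy--Schwarz, $c_R\le e_R\lesssim1$. Nothing more about $e_R$ is needed, except in the proof of \eqref{average}.

\begin{prop}\label{key}
Let $t\ge1$, $\lambda R\ge1$, $\rho=\rho(s)=R+\lambda|s-t|$, and $Q=m(-i\partial/\lambda)$ for a symbol $m$. Suppose that $\N$ is bounded on $\{s\ge1,\ r\ge\rho(s)/4\}$. If $m=0$ on $[-1,1]$, then
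\begin{equation}\label{keyeq}
\|Qb(t)\|_{>R}\lesssim(\lambda R)^{-N}e_R(t)+\int_1^\infty\|Q\chi_\rho F(s)\|\,ds .
\end{equation}
If $m$ is supported in $[-2,2]$ and $25\lambda t\le R$, the same holds with $\|b(1)\|_{>R/4}$ added on the right.
\end{prop}

\begin{proof}
In the first case we split $m$ and assume that it is supported in $\xi\ge1$ or in $\xi\le-1$. Let $h$ be a unit vector supported in $[R,\infty)$, and put $g(s)=U(s-t)Qh$. We must bound $(h,Qb(t))=(g(t),b(t))$.

Integrate \eqref{identity}, with $v=b$, over $[t,\infty)$ if $m$ is supported in $\xi\ge1$, and over $[1,t]$ in the other two cases. Lemma \ref{escape} applies on this interval. Since $|\chi_\rho'|\lesssim\lambda$ and $|\chi_\rho''|+|\partial_s\chi_\rho|\lesssim\lambda^2$, it gives
\[
|(g,(1-\chi_\rho)b)|\lesssim(\lambda\rho)^{-N}c_R(s),\qquad
|(Eg,b)|\lesssim\lambda^2(\lambda\rho)^{-N-2}c_R(s)\le(\lambda R)^{-N}\rho^{-2}c_R(s).
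\]
As $\rho\ge R+|s-t|/R$, the integral of $(Eg,b)$ is $O((\lambda R)^{-N}e_R(t))$. Removing $\chi_\rho$ at the endpoints costs no more. Also $|(g,\chi_\rho F)|\le\|Q\chi_\rho F\|$.

It remains to consider the endpoint other than $t$. When $m$ is supported in $\pm\xi\geq1$, the pairing $(g,b)$ vanishes there by \eqref{bc}. In the last case we use $|(g(1),\chi_\rho b(1))|\lesssim\|b(1)\|_{>R/4}$.
\end{proof}

Apply \eqref{keyeq} to $Q=(-i\partial/\lambda)^jP_\lambda$, and use $\|v\|_{L^\infty(R,\infty)}^2\le2\|v\|_{>R}\|v'\|_{>R}$. This gives
\begin{equation}\label{dyadic}
\lambda^{-j}\|\partial^jP_\lambda b(t)\|_{>R}+\lambda^{-j-1/2}\|\partial^jP_\lambda b(t)\|_{L^\infty(R,\infty)}\lesssim(\lambda R)^{-N}e_R(t)+D_{R,\lambda}(t),
\end{equation}
where
\[
D_{R,\lambda}(t)=\int_1^\infty\|P_\lambda\chi_\rho F(s)\|\,ds .
\]
We will often use that $\int\rho^{-\kappa}ds\lesssim\lambda^{-1}R^{1-\kappa}$ for $\kappa>1$.

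\section{Asymptotic Decomposition}

In this section we prove \eqref{decomp} and part (1) of Theorem \ref{main}. Put $\ba=\frac12$ if $\alpha\le\frac12$ or (H2$^*$) holds, and $\ba=\alpha$ otherwise.

\subsection{Decay of the interaction}

\begin{lem}\label{pointwise}
Under {\rm(H2$^*$)}, $|b(r,t)|\lesssim r^{-1/2}$ for $r,t\ge1$.
\end{lem}

\begin{proof}
Since $\phi$ is bounded on $|x|\ge1$, we may take $q=2$ and $p=\frac43$. Thus
\begin{equation}\label{Nsplit}
|\N|\lesssim r^{-2}+r^{-4/3}|\ell|^{4/3}+r^{-4/3}|b|^{4/3},\qquad r\ge1 .
\end{equation}
Let $M(R)=R^{1/2}\sup_t\|b(t)\|_{L^\infty(R,\infty)}$, which is $O(R^{1/2})$, and let $R\ge4$. Split $F$ according to \eqref{Nsplit}. Estimate the first two parts in $L^2$, and the third in $L^{6/5}$ followed by Bernstein's inequality:
\[
\|P_\lambda\chi_\rho F\|\lesssim\rho^{-2}+\rho^{-4/3}\|\ell\|_\infty^{4/3}+\lambda^{1/3}\rho^{-4/3}\|b\|_{L^\infty(R/4,\infty)}^{2/3}.
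\]
By H\"older's inequality in $s$ and \eqref{strich}, $D_{R,\lambda}\lesssim(\lambda R)^{-2/3}(1+M(R/4)^{2/3})$. Sum the $L^\infty$ bound in \eqref{dyadic} over $\lambda=2^j/R$, $j\geq 0$, and add $\|S_{1/R}b\|_\infty\lesssim R^{-1/2}$. We get
\[
M(R)\le C+CM(R/4)^{2/3}.
\]
Since $M$ is bounded on $[1,4]$, induction shows that it is bounded on $[1,\infty)$.
\end{proof}

In all cases we now have
\begin{equation}\label{Nmu}
|\N|\lesssim r^{-2}+\mu(t)\quad\text{for }t\ge1,\ r\ge t^\ba,\qquad\text{with }\mu\in L^1\cap L^\infty(1,\infty).
\end{equation}
Under (H2$^*$) this holds with $\mu=\|\ell\|_\infty^4$, by \eqref{Nsplit}, the lemma and Young's inequality. Otherwise it is (H2), with $\mu=t^{-\beta_0}$.

\subsection{Localization of the mass}

\begin{lem}\label{tail}
There is a function $\varepsilon(t)\to0$ such that $\|b(t)\|_{>Kt^\ba}\lesssim K^{-2}+\varepsilon(t)$ for all $K\ge100$.
\end{lem}

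\begin{proof}
Take $R=Kt^\ba$ and $\lambda=R/(25t)$. Then $\lambda R\ge K^2/25$, and
\begin{equation}\label{outside}
\rho(s)\ge\tfrac1{25}R\max(1,s/t)\ge4s^\ba .
\end{equation}
Apply Proposition \ref{key} with $m=\eta$ and with $m=1-\eta$. By \eqref{Nmu},
\[
\|b(t)\|_{>R}\lesssim(\lambda R)^{-1}+\int_1^\infty\mu(s)\|u(s)\|_{>t^\ba}\,ds+\|b(1)\|_{>t^\ba}.
\]
The last two terms tend to zero by dominated convergence.
\end{proof}

In particular, for $\ba<\alpha_0<1$, $\Omega_f^*\phi_0$ is the strong $L^2$ limit of $e^{-it\Delta}\chi(|x|/t^{\alpha_0})\phi(t)$. So it agrees with the wave operator of \cite{LS}.

\subsection{Convergence in $H^1$}
Hypothesis (H2) gives no control of $\nabla\N$. We will therefore keep in $z$ some very high frequencies, which carry little mass.

\begin{proof}[Proof of \eqref{decomp} and of part (1)]
Let $t$ be large. Choose a dyadic $L=L(t)$ with $L/t^\ba\to\infty$ so slowly that $\varepsilon(t)\le(t^\ba/L)^2$. By Lemma \ref{tail}, $\|b\|_{>R}\lesssim(t^\ba/R)^2$ for $100t^\ba\le R\le2L$. Hence
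\begin{equation}\label{core}
\int_0^{2L}r|b|^2\,dr\lesssim t^\ba,\qquad\|b\|_{>L/2}\to0 .
\end{equation}
For dyadic $R$, let $\Lambda_R$ be the largest dyadic number not exceeding $\sqrt R$. Write $\chi_{4L}b=b_{lo}+b_{hi}$, where
\[
b_{lo}=\sum_{R\ge L}\zeta_RS_{\Lambda_R}b,\qquad b_{hi}=\sum_{R\ge L}\zeta_R(1-S_{\Lambda_R})b .
\]
By Plancherel, $\int r|b_{hi}|^2\lesssim\sum_RR\|(1-S_{\Lambda_R})b\|^2\lesssim\|b'\|^2\lesssim1$. Therefore
\[
z=(1-\chi_{4L})b+b_{hi}-b(0,t)(1-\chi)
\]
vanishes at $r=0$ and satisfies $\int_0^\infty r|z|^2\lesssim t^\ba$. Since $b(0,t)=-\ell(0,t)\to0$, \eqref{goal} will follow once we show that $b_{lo}\to0$ in $H^1$.

First, $\|b_{lo}\|\le\|b\|_{>L}+\|b_{hi}\|\to0$. Next, with dyadic $\lambda$,
\[
\partial b_{lo}=\sum_{R\ge L}\zeta_R'S_{\Lambda_R}b+\chi_{4L}\partial S_1b+\sum_{R\ge L}\zeta_R\sum_{1\le\lambda<\Lambda_R}\partial P_\lambda b .
\]
Since $\partial S_1$ has a Schwartz kernel, the first two terms have norm $O(L^{-1}+\|b\|_{>L/2})$.

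In the third term $R\geq100t^\ba$ and $\lambda\ge1\geq4t^{\ba-1}$, so $\rho(s)\ge4s^\ba$ by \eqref{outside} with $K=100$. On $r\ge\rho/4$ we thus have $|\N|\lesssim r^{-4/3}+s^{-1-\delta}$ for some $\delta\in(0,\frac13)$, by (H2$^*$) or (H2). By \eqref{mass}, $\|u(s)\|_{>\rho/4}\lesssim\|u(0)\|_{>R/8}+s/\rho$. So \eqref{dyadic} gives
\[
\|\partial P_\lambda b\|_{>R}\lesssim R^{-1/3}+\lambda\|u(0)\|_{>R/8}+\int_1^\infty\frac{s^{-\delta}\,ds}{R/\lambda+|s-t|}
\lesssim\lambda\|u(0)\|_{>R/8}+(\lambda/R)^\delta .
\]
To bound the integral, we replaced both $s$ and $|s-t|$ by their minimum. The sum over $\lambda<\Lambda_R$ is $O(R^{1/2}\|u(0)\|_{>R/8}+R^{-\delta/2})$. This is square summable over dyadic $R\geq1$, because $|r|^{1/2}u(0)\in L^2$. So the third term tends to zero as $L\to\infty$.
\end{proof}

\section{Regularity of the Weakly Localized Part}

In this section we assume (H3), so that $\ba=\frac12$, and we put $\delta=\min(q-2,\frac12)$. We first show that the weak limits of $u(t)$ are regular. We then define $z$ by a slowly receding frequency cutoff.

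\subsection{Uniform estimates}
Let $H(w,r,s)=\N(|w|,|r|,s)w$, and for odd $v$ put $\bF(v,s)=rH(v/r,r,s)$. Then $F(s)=\bF(u(s),s)$, and
\begin{equation}\label{chain}
\partial\bF=H+r\partial_rH+d_wH\,(v'-v/r).
\end{equation}
Suppose that $\|v\|_{H^1}\lesssim1$ and that, for some $\nu\in(1,2)$,
\begin{equation}\label{nu}
|v/r|^n\lesssim|r|^{-\nu}\qquad\text{for }|r|\le1 .
\end{equation}
This always holds with $\nu=n/2$. With $\omega=\min(|r|^{-\nu},r^{-2})$, (H3) gives
\begin{equation}\label{Fbound}
|d_wH|\lesssim\omega,\qquad|\bF|\lesssim\omega|v|,\qquad|\partial\bF|\lesssim\omega\,(|v|+|v'|+|v/r|).
\end{equation}

To reach the origin we use Duhamel's formula without a cutoff. Let $\lambda\ge1$, and let $Q=m(-i\partial/\lambda)$ with $m$ supported in $1\le\pm\xi\le4$. For a unit vector $h$ supported in $[0,\infty)$, put $g_\tau=U(\pm\tau)Qh$. Setting $F(s)=0$ for $s<1$, we get from \eqref{bc}
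\begin{equation}\label{origin}
|(h,Qb(t))|\le\int_0^\infty|(g_\tau,F(t\pm\tau))|\,d\tau .
\end{equation}
Here $F$ is an odd element of $H^{-1}$, so only the odd part of $g_\tau$ enters the pairing.

\begin{lem}\label{rough}
If $v$ is as in \eqref{nu} and $\rho=\max(\lambda\tau,1/\lambda)$, then
\begin{equation}\label{pair}
|(g_\tau,\bF(v,s))|\lesssim\lambda^{-1}\rho^{-\nu},\qquad\text{and}\qquad\int_0^\infty\lambda^{-1}\rho^{-\nu}\,d\tau\lesssim\lambda^{\nu-3}.
\end{equation}
Moreover, uniformly in $t\ge1$,
\begin{align}
&\|(1-S_\lambda)b\|_{H^1(0,\infty)}\lesssim\lambda^{n/2-2}&&\text{for }\lambda\ge1,\label{inner}\\
&\|(1-S_\lambda)b\|_{H^1(R,\infty)}\lesssim(\lambda R)^{-1},\qquad D_{R,\lambda}\lesssim R^{-\delta}&&\text{for }R\ge1,\ \lambda R\ge1.\label{outer}
\end{align}
\end{lem}

\begin{proof}
By \eqref{Fbound} and Hardy's inequality, $\|\partial(\chi_\rho(|r|)\bF)\|\lesssim\rho^{-\nu}$. Since $g_\tau$ has frequencies of size $\lambda$, this part of $\bF$ contributes $O(\lambda^{-1}\rho^{-\nu})$. On $|r|\le\rho/2$ we have $|g_\tau'|\lesssim\lambda^{3/2}(\lambda\rho)^{-5/2}$. This follows from Lemma \ref{escape} with $R=0$ if $\lambda^2\tau\ge1$, and from Bernstein's inequality otherwise. By oddness, the rest of $\bF$ contributes at most a constant times
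\[
\lambda^{-1}\rho^{-5/2}\int_0^\rho r^{3/2-\nu}dr\lesssim\lambda^{-1}\rho^{-\nu}.
\]
This proves \eqref{pair}. With $\nu=n/2$, \eqref{origin} now gives $\|P_\lambda b\|_{H^1(0,\infty)}\lesssim\lambda^{n/2-2}$, and \eqref{inner} follows by summation.

For $\rho\geq1$, \eqref{Fbound} gives $\|\chi_\rho F\|_{H^1}\lesssim\rho^{-2}$, so $D_{R,\lambda}\lesssim\jb\lambda^{-1}(\lambda R)^{-1}$. By \eqref{dyadic}, $\|P_\lambda b\|_{H^1(R,\infty)}\lesssim(\lambda R)^{-1}$, which sums to the first bound in \eqref{outer}. Finally, $|F|\lesssim r^{-q}|u|+r^{-2}|u|^3$ for $r\ge\frac14$. Estimating the cubic term in $L^1$, we find $D_{R,\lambda}\lesssim(\lambda R)^{-1}(R^{2-q}+\lambda^{1/2})\lesssim R^{-\delta}$.
\end{proof}

\subsection{The limit set}
Let $\K$ be the set of weak $H^1$ limits of sequences $u(t_j)$ with $t_j\to\infty$. These are also the limits of $b(t_j)$. Let $\FF=\{\bF(v,s):v\in\K,\ s\ge1\}$.

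If $u(t_j)\rightharpoonup v$, then $u(t_j)\to v$ pointwise, and $|F(t_j)-\bF(v,t_j)|\lesssim\omega|u(t_j)-v|$ with $\nu=n/2$. Since $n<4$, dominated convergence shows that this difference tends to zero in $L^2(\min(1,r^2)dr)$. On odd functions, both $(g_\tau,\cdot)$ and $\|P_\lambda\chi_\rho\cdot\|$ are continuous in that norm. Hence their upper limits along $F(s)$, $s\to\infty$, are bounded by their suprema over $\FF$. The integrands in \eqref{origin} and in $D_{R,\lambda}$ have the integrable majorants found above, so Fatou's lemma yields
\begin{equation}\label{fatou}
\begin{aligned}
\sup_{v\in\K}|(h,Qv)|&\le\int_0^\infty\sup_{G\in\FF}|(g_\tau,G)|\,d\tau,\\
\limsup_{t\to\infty}D_{R,\lambda}(t)&\le\frac2\lambda\int_R^\infty\sup_{G\in\FF}\|P_\lambda\chi_\rho G\|\,d\rho .
\end{aligned}
\end{equation}
We measure regularity in the scaled H\"older norms
\[
\|v\|_{X^\sigma}=\|v\|_{C^\sigma[-4,4]}+\sup_{R\ge1}R^{1/2}\|v(R\,\cdot)\|_{C^\sigma[1,4]} .
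\]

\begin{prop}\label{smooth}
Let $\sigma\in\{0,\frac13,\frac23,\dots\}$ and $\sigma\le N_0$. Then $\K$ is bounded in $X^{\sigma+1/3}$, and
\begin{align}
\sup_{v\in\K}\|P_\lambda v\|&\lesssim\lambda^{-1-\sigma}&&\text{for }\lambda\ge1,\label{Kreg}\\
\limsup_{t\to\infty}D_{R,\lambda}(t)&\lesssim R^{-\delta}(\lambda R)^{-1-\sigma}&&\text{for }R\ge1,\ \lambda R\ge1.\label{Dreg}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: $\K$ is bounded in $C^1(\R)$.}
Suppose that \eqref{nu} holds uniformly on $\K$. Since $P_\lambda v$ is odd, \eqref{pair} and \eqref{fatou} give $\|P_\lambda v\|\lesssim\lambda^{\nu-3}$. By Bernstein's inequality, $\K$ is bounded in $C^\theta(\R)$ for every $\theta<\frac52-\nu$. If $\nu<\frac32$ we are done.

Otherwise put $\nu'=\max(2\nu-2,\frac54)$. Then $\nu'>4\nu-6\ge n(\nu-\frac32)$, so we may take $\theta=1-\nu'/n$. As $v(0)=0$, this gives \eqref{nu} with $\nu'$ in place of $\nu$. The map $\nu\mapsto2\nu-2$ doubles the distance to $2$. Starting from $n/2$, we therefore reach $\nu<\frac32$ in finitely many steps.

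\smallskip
\textbf{Step 2: induction.}
By Lemma \ref{pointwise}, $\K$ is bounded in $X^0$. Suppose that it is bounded in $X^\sigma$. Then, uniformly for $G\in\FF$ and $R\ge1$,
\[
\|G\|_{C^\sigma[-4,4]}\lesssim1,\qquad\|G(R\,\cdot)\|_{C^\sigma[1,4]}\lesssim R^{-1/2}(R^{-q}+R^{-3}).
\]
The second bound follows from (H3) and the chain rule, since $v/r$ has rescaled norm $O(R^{-3/2})$. The first follows from \eqref{chain}. For $\sigma\le1$ we use Step 1, and for $\sigma>1$ we use that $v/r=\int_0^1v'(\theta r)\,d\theta$ is bounded in $C^{\sigma-1}$.

If $\psi$ is supported in a fixed interval, then $\|P_\lambda\psi\|\lesssim\lambda^{-\sigma}\|\psi\|_{C^\sigma}$, by Taylor's formula and the vanishing moments of the kernel. Apply this to $(1-\chi_4(|r|))G$ and to the rescaled pieces $\zeta_RG$, and sum. We get
\[
\|G\|\lesssim1,\qquad\|P_\lambda G\|\lesssim\lambda^{-\sigma},\qquad\|P_\lambda\chi_\rho G\|\lesssim\rho^{-2-\delta}(\lambda\rho)^{-\sigma}\quad(\rho\ge1),
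\]
and the same holds with $Q$ in place of $P_\lambda$. By \eqref{fatou}, this gives \eqref{Dreg}.

It also gives $|(g_\tau,G)|\lesssim\lambda^{-\sigma}\jb{\lambda\tau}^{-2}$. For $\lambda\tau\leq1$ this is immediate. For $\rho=\lambda\tau\ge1$, we treat $(1-\chi_\rho)G$ by Lemma \ref{escape}. So \eqref{Kreg} follows from \eqref{fatou}, and $\K$ is bounded in $C^{\sigma+1/3}(\R)$.

Finally, pass to the limit in the $L^\infty$ bound of \eqref{dyadic}, using \eqref{Dreg}. For $v\in\K$ and all integers $j\ge0$,
\[
R^{1/2}\|(P_\lambda v)(R\,\cdot)\|_{C^j[1,4]}\lesssim(\lambda R)^{j-1/2-\sigma}.
\]
By interpolation this holds for $j=\sigma+\frac13$, where it is summable over $\lambda R=1,2,4,\dots$. The remaining piece $S_{1/R}v$ is controlled by Bernstein's inequality. Hence $\K$ is bounded in $X^{\sigma+1/3}$.
\end{proof}

\subsection{A smooth choice of the localized part}

\begin{proof}[Proof of part (2)]
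We construct a new $z$ that satisfies \eqref{goal} and parts (1) and (2) together. Let $K\ge256$ be dyadic. For dyadic $R\ge1$, let $\Lambda=\Lambda(K,R)$ be the least dyadic number with $\Lambda R\ge K\log(eR)$. On $r\ge0$ put
\[
z_K=(1-\chi_4)S_Ku+\sum_{1\le R\le K\sqrt t}z_{K,R},\qquad z_{K,R}=\zeta_RS_\Lambda b .
\]
The odd extension of $z_K$ is smooth and compactly supported. Fix an integer $k\leq N_0$. The estimates in Steps 1 and 2 hold for $t$ large depending on $K$ and $k$, with constants independent of $K$.

\smallskip
\textbf{Step 1: approximation and localization.}
Let $L$ be the least dyadic number above $K\sqrt t$. Then
\[
b-z_K=(1-\chi_4)\big[(1-S_K)b-S_K\ell\big]+\sum_{1\le R<L}\zeta_R(1-S_\Lambda)b+\chi_{4L}b .
\]
In $H^1(0,\infty)$, the first term is $O(K^{n/2-2})$, by \eqref{inner} and the local decay of free waves. The second is $O(K^{-1})$, by \eqref{outer} and $\sum_R\log(eR)^{-2}<\infty$. For the third, Lemma \ref{tail} gives $\|b\|_{>L}\lesssim K^{-2}$, and \eqref{outer} with $\lambda=L^{-1/2}$ gives $\|b'\|_{>L}\lesssim L^{-1/2}$. So
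\begin{equation}\label{approx}
\|b-z_K\|_{H^1(0,\infty)}\lesssim K^{n/2-2}.
\end{equation}
Call $R$ \emph{far} if $200\sqrt t\le R\le K\sqrt t$. For such $R$, Lemma \ref{tail} gives $\|b\|_{>R/2}\lesssim t/R^2$. With \eqref{outer}, this yields $\|z_{K,R}\|\lesssim t/R^2+K^{-1}\lesssim\sqrt t/R$. Since $\|z_K\|_{>0}\lesssim1$, we conclude that $\int_0^\infty r|z_K|^2\lesssim\sqrt t$.

\smallskip
\textbf{Step 2: derivatives.}
By \eqref{Kreg}, $\K$ is bounded in $H^k$. If $u(t_j)\rightharpoonup v$, then $S_Ku(t_j)\to S_Kv$ in $C^k_{loc}$. So the first term of $z_K$ is $O(1)$ in $H^k(0,\infty)$ for large $t$.

On $[R,4R]$ we have $|\partial^jS_{1/R}b|\lesssim R^{-j-1/2}c_R$. Together with \eqref{dyadic}, this gives
\begin{equation}\label{pieces}
\sum_{j\le k}R^j\|\partial^jz_{K,R}\|\lesssim e_R+d_R,\qquad d_R=\sum_{1/R\le\lambda<\Lambda}(\lambda R)^kD_{R,\lambda},
\end{equation}
where $\lambda$ is dyadic. By \eqref{outer}, the series $\sum_Rd_R$ is dominated, uniformly in $t$, by a multiple of $\sum_RR^{-\delta}(K\log(eR))^{k+1}<\infty$. Hence \eqref{Dreg} gives
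\[
\limsup_{t\to\infty}\sum_Rd_R\lesssim\sum_{R\geq1}\sum_{\lambda\ge1/R}R^{-\delta}(\lambda R)^{-1}\lesssim1 .
\]
So \eqref{pieces} is $O(1)$. As $\|z_K\|_{>0}\lesssim1$, this proves \eqref{annuli} for $z_K$.

For far $R$ we improve \eqref{pieces}. Splitting $b$ at $r=R/2$ and using the decay of the kernel of $P_\lambda$, we find
\[
\lambda^{-j}\|\partial^jP_\lambda b\|_{>R}\lesssim t/R^2+(\lambda R)^{-N}c_R .
\]
By \eqref{dyadic}, the left side is also $O((\lambda R)^{-2N}+D_{R,\lambda})$. Since $\min(t/R^2,(\lambda R)^{-2N})\le(\lambda R)^{-N}\sqrt t/R$, we may replace $e_R$ by $c_R+\sqrt t/R$ in \eqref{pieces}.

Moreover $\sum_Rc_R^2\lesssim\|b\|^2$, by Young's inequality for sequences, because
\[
c_R\lesssim\sum_{R'\text{ dyadic}}\min(R/R',R'/R)^{1/2}\|b\|_{L^2(R'\le|r|\le2R')}.
\]
Only boundedly many dyadic $R$ lie between $\sqrt t$ and $200\sqrt t$. Summing squares, we obtain
\begin{equation}\label{total}
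\sum_{j\le k}\|r^j\partial^jz_K(t)\|_{>0}^2\lesssim1+\sum_{1\le R\le\sqrt t}e_R(t)^2 .
\end{equation}

\smallskip
\textbf{Step 3: conclusion.}
Choose $T_K$ increasing to infinity so that these estimates hold for $t\ge T_K$ and all $k\le\min(K,N_0)$. Put $z=z_K$ on $[T_K,T_{2K})$. Then \eqref{goal}, part (1), \eqref{annuli} and \eqref{total} hold for $z$. For a given $k$, the finitely many $K<k$ concern a bounded time interval, on which $z$ is bounded in $C^k$ and has bounded support.

It remains to average \eqref{total}. The kernel $R^2(R^2+|s-t|)^{-2}$ has integral at most $2$ in each variable. For $R^2\le T$, its integral over $1\leq t\le T$ is $O((1+s/T)^{-2})$. So by Cauchy--Schwarz,
\[
\int_1^T\sum_{1\le R\le\sqrt T}e_R(t)^2\,dt\lesssim T+\int_1^\infty(1+s/T)^{-2}\sum_Rc_R(s)^2\,ds\lesssim T .
\]
This proves \eqref{average}.
\end{proof}

\section{Periodic Solutions}

\begin{proof}[Proof of part (3)]
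Let $T$ be a period. Since $U(-jT)u(jT)=U(-jT)u(0)\rightharpoonup0$, we have $u_+=0$. We claim that, for some $\delta\in(0,1]$,
\begin{equation}\label{short}
|F|\lesssim r^{-2-\delta}|u|\qquad\text{for large }r .
\end{equation}
If $\alpha\le\frac12$, note that $F$ is periodic by \eqref{line}. So we may shift $t$ into $[r^2/2,r^2]$ and apply (H2). Under (H2$^*$), Lemma \ref{pointwise} gives $|u(r,t)|=\lim_j|b(r,t+jT)|\lesssim r^{-1/2}$. Then $|\N|\lesssim r^{-q}+r^{-3p/2}$, which proves the claim.

Expand $u=\sum_ju_j(r)e^{-i\tau_jt}$, with $\tau_j=2\pi j/T$, and likewise $F$. Then $u_j\in H^1$ and $u_j''+\tau_ju_j=F_j$. Let $R$ be large. If $\tau_j\ge0$, then for $r\geq R$,
\[
u_j(r)=\int_r^\infty\frac{\sin(\sqrt{\tau_j}\,(y-r))}{\sqrt{\tau_j}}F_j(y)\,dy,\qquad\|u_j\|_{>R}\le2\|r^2F_j\|_{>R},
\]
where the kernel is $y-r$ for $\tau_j=0$. Indeed, the kernel is bounded by $y$, so the integral obeys this estimate by Hardy's inequality. It differs from $u_j$ by a square integrable solution of the homogeneous equation, which must vanish.

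If $\tau_j<0$, test the equation against $\chi_{4R}^2u_j$. This gives
\[
|\tau_j|\,\|\chi_{4R}u_j\|^2\le\|\chi_{4R}'u_j\|^2+\|\chi_{4R}F_j\|\,\|\chi_{4R}u_j\|,
\]
so $\|u_j\|_{>2R}\lesssim R^{-1}\|u_j\|_{>R}+\|F_j\|_{>R}$.

Let $A(R)^2=\int_0^T\|u(t)\|_{>R}^2\,dt$. By Parseval and \eqref{short}, $A(2R)\le CR^{-\delta}A(R)$. So $A$ decays faster than any power, and $ru(t_0)\in L^2$ for some $t_0$. Apply \eqref{mass} over one period with $\omega=\min(|r|,L)$, and let $L\to\infty$. This gives $\sup_t\|ru(t)\|<\infty$.

Under (H3), $u(t)\in\K$ for every $t$. So $R^{1/2}u(R\,\cdot,t)$ is $O(1)$ in $C^{k+1/3}[1,4]$ by Proposition \ref{smooth}, and it is $O(1/R)$ in $L^2[1,4]$. By interpolation it is $O(R^{-\epsilon})$ in $C^k[1,4]$ for some $\epsilon>0$. Summing over dyadic $R$ gives $\|\jb r^j\partial^ju(t)\|\lesssim1$ for $j\le k$.

Now take $z=S_tu(t)$ for $t\ge1$. This function is smooth and odd, and $z-u\to0$ in $H^1$ because the orbit is compact. The operators $S_t$, $t\ge1$, commute with $\partial$ and are uniformly bounded on each polynomially weighted $L^2$ space. So $z$ inherits the bounds above, and it satisfies all parts of the theorem.
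\end{proof}

\section{Epilogue: Counterexamples}

\subsection{Failure of the uniform dilation bound}
The bound \eqref{annuli} allows a fixed amount of mass to oscillate rapidly in $\log r$, provided it is spread over very many dyadic annuli. We first produce such a state from free waves that decay as $r\to\infty$. The profile is suggested by the tails of self-similar profiles in mass critical blowup \cite{MR}.

Fix a real $\psi\in C_c^\infty((1,2))$ with $\|\psi\|=1$. For $a,J\ge1$ and $r>0$ put
\begin{gather*}
y(r)=J^{-1/2}r^{-1/2-ia}\,\psi\Big(\frac{\log r}J\Big),\\
w(r,t)=\frac{J^{-1/2}}{\Gamma(\frac12+ia)}\int_0^\infty e^{i\kappa^2t-\kappa r}\kappa^{-1/2+ia}\,\psi\Big(\frac{-\log\kappa}J\Big)\,d\kappa .
\end{gather*}
Then $\|y\|_{>0}=1$, $y$ is supported in $[e^J,e^{2J}]$, and $iw_t+w_{rr}=0$.

\begin{lem}\label{burst}
There is a constant $C_a$ such that, for all $J\geq1$, $t\in\R$ and $j,l\geq0$,
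\begin{equation}\label{bursteq}
\|w(t)-\mathbf 1_{r>\sqrt{|t|}}\,y\|_{>0}+\|w_r(t)\|_{>0}+\sup_{r>0}|\partial_r^j\partial_t^lw|\le C_aJ^{-1/2}.
\end{equation}
For fixed $a$ and $J$, $\|\jb rw(t)\|_{>0}\to0$ as $|t|\to\infty$.
\end{lem}

\begin{proof}
The integral is over $e^{-2J}\le\kappa\le e^{-J}$. So the second and third terms in \eqref{bursteq} are at most $C_ae^{-J/2}$, by Minkowski's inequality. The last assertion follows from the Riemann--Lebesgue lemma and dominated convergence.

For the first term, start with $t=0$. Substituting $\kappa=\sigma/r$ gives
\[
w(r,0)-y(r)=\frac{J^{-1/2}r^{-1/2-ia}}{\Gamma(\frac12+ia)}\int_0^\infty e^{-\sigma}\sigma^{-1/2+ia}\Big[\psi\Big(\frac{\log r-\log\sigma}J\Big)-\psi\Big(\frac{\log r}J\Big)\Big]d\sigma .
\]
The bracket has norm at most $\|\psi'\|\,|\log\sigma|/J$ in $L^2(dr/(Jr))$. Hence $\|w(0)-y\|_{>0}\le C_a/J$.

For $t\ne0$ we have the two bounds
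\[
|w(r,t)-w(r,0)|\le C_aJ^{-1/2}|t|r^{-5/2},\qquad|w(r,t)|\le C_aJ^{-1/2}|t|^{-1/4}.
\]
The first follows from $|e^{i\kappa^2t}-1|\le\kappa^2|t|$. For the second, note that the amplitude $B(\kappa)$ multiplying $e^{i\kappa^2t}$ in the integral satisfies $|B|+\kappa|B'|\le C_a\kappa^{-1/2}$. Estimate the part $\kappa\le|t|^{-1/2}$ directly, and integrate by parts once in the rest. To finish, use the first bound on $r>\sqrt{|t|}$ and the second on $r\le\sqrt{|t|}$.
\end{proof}

We now add such waves at widely separated times, and let a reservoir at the origin supply their mass. The potential is read off from Madelung's form of the equation. A related gluing of an exterior solution to a compactly supported potential is used, for another purpose, in \cite{FS}.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
\textbf{Step 1: the exterior solution.}
For each integer $a\ge4$, choose $J_a\ge a$ so that the right side of \eqref{bursteq} is at most $2^{-a}$. Call the resulting functions $y_a$ and $w_a$. Choose times $t_a\ge ae^{2J_a}$ and disjoint intervals $I_a\subset[a,\infty)$ with $t_a\in I_a$, such that $\|\jb rw_a(t-t_a)\|_{>0}\le2^{-a}$ for $t\notin I_a$. Put
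\[
Y(r,t)=e^{it-r}+\sum_{a\ge4}w_a(r,t-t_a).
\]
Then $Y$ solves the free equation for $r>0$, and all its derivatives are bounded. It is bounded and continuous in $t$ with values in $H^1(0,\infty)$, and $\jb rY(0)\in L^2(0,\infty)$.

On $0\le r\le1$ we have $|Y|\ge e^{-1}-\frac18>0$. So there $Y=|Y|e^{i\Theta}$, where all derivatives of $\Theta$ of positive order are bounded, and $\partial_t|Y|^2+2\partial_r(|Y|^2\Theta_r)=0$.

\smallskip
\textbf{Step 2: the potential.}
Define the density
\[
\varrho=\chi|Y|^2+\gamma(t)(1-\chi)r^2,
\]
where $\gamma(t)$ is chosen so that $\int_0^\infty\varrho\,dr$ is a constant, large enough that $\gamma\ge1$. Then $\gamma$ is bounded, and $\gamma'$ is a constant multiple of $\int\chi'|Y|^2\Theta_r\,dr$. So all derivatives of $\gamma$ are bounded. Define the phase $\theta$ on $0<r\le1$ by
\[
2\varrho\,\theta_r=-\int_0^r\varrho_t\,dr',\qquad\theta(1,t)=\Theta(1,t).
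\]
For $r\ge\frac12$ the right side of the first equation is $\frac d{dt}\int_r^\infty|Y|^2=2|Y|^2\Theta_r$. So $\theta=\Theta$ on $[\frac12,1]$, and we may set $u=\sqrt\varrho\,e^{i\theta}$ for $r\le1$ and $u=Y$ for $r\ge\frac12$.

Since $\varrho_t+2(\varrho\theta_r)_r=0$, we have $iu_t+u_{rr}=Vu$ with a real potential. It vanishes for $r\ge\frac12$, and for $r\leq1$ it equals
\[
V=\frac{(\sqrt\varrho)_{rr}}{\sqrt\varrho}-\theta_t-\theta_r^2 .
\]
For $r\le\frac14$ we have $\sqrt\varrho=\sqrt\gamma\,r$ and $\theta=\theta(0,t)-\gamma'r^2/(12\gamma)$. Hence $V$ and $\phi=u/r$ are smooth on $\R^3$, all derivatives of $V$ are bounded, and $\phi$ satisfies \eqref{eq} and (H1).

\smallskip
\textbf{Step 3: the lower bound.}
Taking spherical averages, we may assume that $\phi_+$ and $\pwl$ are radial. Let $f$ and $z$ be the corresponding odd functions, and extend $y_a$ by zero to $r\leq0$.

By \eqref{bursteq}, $(y_a,w_a(0))\to1$. The other terms of $Y(t_a)$ are jointly bounded in $\jb r^{-1}L^2$, so $(y_a,u(t_a))\to1$. If $f\in L^1\cap L^2$, then
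\[
|(y_a,U(t_a)f)|\le t_a^{-1/2}\|y_a\|_1\|f\|_1\le a^{-1/2}\|f\|_1 .
\]
By density, $(y_a,U(t_a)f)\to0$ for every $f\in L^2$. Hence $(y_a,z(t_a))\to1$.

The operator $r\partial+\frac12$ is antisymmetric, and $\|(r\partial+\frac12+ia)y_a\|=\|\psi'\|/J_a$. Therefore
\[
a\,|(y_a,z(t_a))|\le\|r\partial z(t_a)\|+C\|z(t_a)\| .
\]
Since $\|z(t_a)\|$ stays bounded, $\|x\cdot\nabla\pwl(t_a)\|_{L^2}\to\infty$.
\end{proof}

\subsection{The role of the decay assumptions}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We use an expanding well, in the spirit of \cite{SW2}. Let $L=(1+t)^\beta$. The function
\[
\Psi=L^{-3/2}\exp\Big(\frac{iL'|x|^2}{4L}-\frac{|x|^2}{2L^2}\Big)
\]
is bounded in $H^1$ and solves the equation with potential $V_0=(L^{-4}-L''/(4L))|x|^2-3L^{-2}$. Put $V=V_0\,[1-\chi(2|x|/(1+t)^\alpha)]$. Then $V$ and $\nabla V$ are bounded, and $V=0$ for $t\ge1$, $|x|\ge t^\alpha/2$.

The propagator $\mathcal U(t,s)$ of $-\Delta+V$ has norm $O(\jb{t-s}^2)$ on $\Sigma=H^1\cap\jb x^{-1}L^2$, as one sees by commuting $\nabla$ and $x$ with the equation. Since $\beta<\alpha$, $(V_0-V)\Psi$ decays in $\Sigma$ faster than any power of $t$. So
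\[
\phi(t)=\Psi(t)-i\int_t^\infty\mathcal U(t,s)(V_0-V)\Psi(s)\,ds
\]
solves \eqref{eq} with $\N=V$, and $\phi-\Psi\to0$ in $\Sigma$. The mass of $\Psi$ in $L\le|x|\le2L$ is a positive constant. That of a free wave tends to zero, because $L=o(t)$. Hence $(\pwl,|x|\pwl)\gtrsim L$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Take $\phi=(1+|x|^2)^{-9/8}$ and $V=\Delta\phi/\phi=O(\jb x^{-2})$. Then $|x|^{1/2}\phi\in L^2$, but $x\phi\notin L^2$. Since $\pwl(t)\to\phi$ in $L^2_{loc}$, we get $\|x\pwl(t)\|_{L^2}\to\infty$.
\end{proof}

\end{document}
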